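\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}

\title{Trees of spaces, retracts, and homogeneous continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that every first countable, locally path-connected continuum is a monotone retract of another such continuum in which every bijection between finite sets extends to an autohomeomorphism. In particular, every Peano continuum is a retract of a homogeneous compactum. The same construction gives, for every $n$, a first countable, locally path-connected continuum that is strongly $n$-homogeneous but not $(n+1)$-homogeneous.
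\end{abstract}

\maketitle

\section{Introduction}

In \cite{Milovich}, D. Milovich amalgamated ordered homogeneous compacta over the circle to obtain a path-connected homogeneous compactum of cellularity $\cc$. His method needs factors that are homogeneous to begin with, and his example is not locally connected. Behind it lies a wider problem, surveyed in \cite{Arh,AvM,Kunen}: which compacta are continuous images or retracts of homogeneous compacta? The difficulty comes from compactness, for Uspenskii \cite{Uspenskii} proved that every space is a factor of a homogeneous space.

Motorov \cite{Motorov} showed that the closed $\sin(1/x)$ curve is not a retract of any homogeneous compactum. In the positive direction, Dow and Pearl \cite{DowPearl} proved that $K^\omega$ is homogeneous whenever $K$ is first countable and zero-dimensional. Also, the product of a connected compact metrizable ANR with the Hilbert cube is a connected Hilbert cube manifold, and so is homogeneous \cite{Chapman}. We know of no earlier theorem that covers all Peano continua. Our main result is a connected counterpart of the Dow--Pearl theorem.

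\begin{theorem}\label{THMretract}
Let $K$ be a first countable, locally path-connected continuum. Then $K$ is the image, under a monotone retraction, of a first countable, locally path-connected continuum $H$ in which every bijection between finite subsets extends to an autohomeomorphism. Moreover, $\dim H\leq\dim K+3$.
\end{theorem}

Local path-connectedness cannot be weakened to local connectedness, even if $H$ is only asked to be a homogeneous compactum (Example~\ref{EXsharp}). Theorem~\ref{THMretract} characterizes the retracts of first countable, locally path-connected homogeneous compacta. It also gives one homogeneous continuum that retracts onto every Peano continuum, and a finite-dimensional, locally path-connected one of cellularity $\cc$.

The construction lets us control how homogeneous $H$ is. A space is \emph{$n$-homogeneous} if its autohomeomorphisms act transitively on its $n$-point subsets, and \emph{strongly $n$-homogeneous} if every bijection between such subsets extends to an autohomeomorphism. Ungar \cite{Ungar} proved that $2$-homogeneous metrizable continua are locally connected, and K.~Kuperberg, W.~Kuperberg, and Transue \cite{KKT} found homogeneous Peano continua that are not $2$-homogeneous. Whether an $n$-homogeneous continuum must be $(n+1)$-homogeneous for $n\geq2$ is a question that goes back to Ungar's work; see \cite{AvM,HvM} for background. For Hausdorff continua the answer is negative for every $n$.

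\begin{theorem}\label{THMdegree}
For every $n\geq1$ there is a $3$-dimensional, first countable, locally path-connected continuum that is strongly $n$-homogeneous but not $(n+1)$-homogeneous.
\end{theorem}

These examples are not metrizable, so we do not settle the metrizable form of the question. Nor have we been able to remove first countability from Theorem~\ref{THMretract}.

Several ingredients have precedents. Homogeneous extensions made of many copies of a given space go back to Shimrat \cite{Shimrat}, but they are not compact. We arrange our copies along a Bass--Serre tree \cite{Serre} and compactify by an inverse limit, as is done for trees of compacta in \cite{Swiatkowski}. Transfinite inverse limits in which homeomorphisms are added one at a time occur in Kunen's work on right topological groups under CH \cite{KunenL}. Here the copies are glued along finite trees onto which they retract monotonically. This keeps every new limit point accessible by arcs from the old points, which is what lets the recursion close off in ZFC.

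\section{Monotone retractions}

All spaces are Hausdorff. Our references for terminology and for the covering dimension $\dim$ are \cite{Engelking,EngelkingDim}. A map between compacta is \emph{monotone} if it is a continuous surjection with connected fibers; preimages of connected sets are then connected. We use the following standard facts.
\begin{itemize}
\item If an inverse system of locally connected continua has monotone bonding maps, then its limit is a locally connected continuum and the projections are monotone \cite{Capel}.
\item Each component of a proper closed subset of a continuum meets the boundary of that subset.
\item Among compacta, the inequality $\dim\leq d$ passes to closed subspaces, to countable unions of closed subspaces, and to inverse limits.
\end{itemize}
A \emph{system of retracts} is an inverse system in which $X_i\subseteq X_j$ for $i\leq j$ and the bonding maps are retractions. We identify $X_i$ with the set of threads that are constant from $i$ on. The projections of the limit then become retractions.

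\begin{definition}
Let $X$ be a locally connected continuum and $\mcI$ a $\sigma$-ideal of sets. A dense set $E\subseteq X$ is \emph{$\mcI$-rich} if any two points of $E$, possibly equal, that lie in a connected open set $U$ are joined by a path in $E\cap U$ whose image belongs to $\mcI$. When $\mcI$ contains every subset of $X$, we just say \emph{rich}.
\end{definition}

By the usual chain argument, it is enough to test the members $U$ of a base of connected open sets.

\begin{example}\label{EXrich}
Let $K$ be a locally path-connected continuum. For each coset $\theta\in\mathbb R/\mathbb Q$, let $E_\theta$ consist of those $(k,y)\in K\times[0,1]^3$ for which at least two coordinates of $y$ belong to $\theta$. These $\cc$ sets are pairwise disjoint. Each is rich, because inside a box we can move the remaining coordinate of $y$ into $\theta$ and then change the coordinates one at a time.
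\end{example}

\begin{lemma}\label{LEMrich}
Let $X$ be a locally connected continuum and $U$ a connected open subset.
\begin{enumerate}
\item If some rich set omits $x$, then $U\setminus\{x\}$ is connected.
\item Suppose $X$ is first countable and $E$ is $\mcI$-rich. Any two distinct points of $U$ are the endpoints of an arc in $U$ whose other points form a subset of $E$ belonging to $\mcI$. Hence $X$ is locally path-connected, and $E$ stays $\mcI$-rich when we add points whose singletons belong to $\mcI$.
\item Suppose $X$ is the union of locally connected continua $X_1$ and $X_2$. If $E\cap X_i$ is $\mcI$-rich in $X_i$ for $i=1,2$, and $E\cap X_1\cap X_2$ is dense in $X_1\cap X_2$, then $E$ is $\mcI$-rich in $X$.
\item Suppose $X$ is the limit of a system of retracts $X_i$ that are locally connected continua, with monotone bonding maps. If the sets $E_i$ increase and $E_i$ is $\mcI$-rich in $X_i$, then $\bigcup_iE_i$ is $\mcI$-rich in $X$.
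\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the set $U\setminus\{x\}$ has a dense connected subset. For (2), take a decreasing local base of connected open sets $U_k\subseteq U$ at one of the two points, pick $e_k\in E\cap U_k$, and join $e_k$ to $e_{k+1}$ in $E\cap U_k$ by a path with image in $\mcI$. Do the same at the other point and join the two starting points. The result is a path between the given points, and its image contains the required arc.

For (3), any two points of $U$ are linked by a finite chain of components of $U\cap X_1$ and $U\cap X_2$. A component of $U\cap X_1$ meets a component of $U\cap X_2$ in a relatively open subset of $X_1\cap X_2$. So consecutive links share a point of $E$. For (4), the preimages of connected open subsets of the $X_i$ form a base of $X$. By monotonicity, such a preimage meets each later $X_j$ in a connected open subset of $X_j$.
\end{proof}

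Two disjoint rich sets give enough room to divide a region into two connected halves.

\begin{lemma}\label{LEMsplit}
Let $O$ be a connected open subset of a locally connected continuum $X$. Let $A$ and $B$ be disjoint closed sets that miss $O$ and satisfy $\cl O\subseteq O\cup A\cup B$. Let $c\colon[0,1]\to X$ be an embedding with $c(0)\in A$, $c(1)\in B$, and $c((0,1))\subseteq O$. Suppose the image of $c$ misses two disjoint rich sets $E_A$ and $E_B$. Then there are disjoint connected open sets $O_A,O_B\subseteq O$ such that
\begin{enumerate}
\item $O_A$ contains $c((0,\frac12))$ and the trace on $O$ of a neighborhood of $A$;
\item $O_B$ contains $c((\frac12,1))$ and the trace on $O$ of a neighborhood of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with an observation. Let $V\supseteq A$ be open, with $V\cap B=\emptyset$ and $O\not\subseteq V$. Let $V'$ be open with $A\subseteq V'\subseteq\cl{V'}\subseteq V$. Then only finitely many components of $O\cap V$ meet $V'$. Indeed, since $O$ is connected, each component has a limit point in $O\setminus V$. So if it meets $V'$, then it meets $O\cap\partial V'$, which is a compact subset of $O\cap V$.

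By Tietze's theorem, choose $u\colon X\to[0,1]$ with $u=0$ on $A$, $u=1$ on $B$, and $u(c(t))=t$. Let $G_1,\dots,G_k$ be the components of $O\cap\{u<\frac12\}$ that meet $\{u<\frac14\}$. Choose a continuum $\Lambda_A\subseteq E_A\cap O$ that meets every $G_i$. Choose $\Lambda_B\subseteq E_B\cap O$ symmetrically, using $\{u>\frac12\}$ and $\{u>\frac34\}$.

Next take open sets $W_A\supseteq A$ and $W_B\supseteq B$ with
\[
\cl{W_A}\subseteq\{u<\tfrac14\}\setminus\Lambda_B,\qquad \cl{W_B}\subseteq\{u>\tfrac34\}\setminus\Lambda_A.
\]
By the observation, finitely many components $G'_1,\dots,G'_l$ of $O\cap W_A$ cover the trace on $O$ of some neighborhood of $A$. Each $G'_j$ lies in some $G_i$. Enlarge the continuum $\Lambda_A$ by finitely many paths in the sets $E_A\cap G_i$ so that it meets every $G'_j$. Enlarge $\Lambda_B$ symmetrically.

The paths added to $\Lambda_A$ lie in $\{u<\frac12\}$. So $\Lambda_A$ is disjoint from the closed set $c([0,1])\cup\Lambda_B\cup\cl{W_B}$. Let $\chi_A\colon X\to[0,1]$ be continuous, equal to $1$ on $\Lambda_A$ and to $0$ on that closed set. Define $\chi_B$ symmetrically and put $v=u-\chi_A+\chi_B$. The set
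\[
\Lambda_A\cup G'_1\cup\dots\cup G'_l\cup c((0,\tfrac12))
\]
is connected, since $c(t)$ lies in some $G'_j$ for small $t>0$. On this set $v<\frac12$. Let $O_A$ be the component of $O\cap\{v<\frac12\}$ that contains it, and define $O_B$ symmetrically.
\end{proof}

\begin{definition}
An \emph{$n$-star}, where $n\geq1$, is a union $S$ of $n$ arcs that share one endpoint, the \emph{center}, and are otherwise disjoint. The other $n$ endpoints are the \emph{tips}. We write $S^\circ$ for $S$ with its tips removed. A retraction onto $S$ is \emph{sharp} if it is monotone and the fiber over each tip is a singleton.
\end{definition}

\begin{theorem}\label{THMsharp}
Let $S$ be a star in a first countable, locally connected continuum $X$. If $S$ misses two disjoint rich sets, then there is a sharp retraction of $X$ onto $S$.
\end{theorem}
\begin{proof}
Parametrize the legs by $c_i\colon[0,1]\to S$, with $c_i(0)$ a tip and $c_i(1)$ the center $o$. Tietze's theorem gives some retraction of $X$ onto $S$. Taking components of preimages under it, we get pairwise disjoint connected open sets $V_i\supseteq c_i([0,1))$ that omit $o$.

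Fix $i$, and write $c=c_i$, $V=V_i$, and $x=c(0)$. Since $x$ is a $G_\delta$-point, there are open sets $N_k\supseteq c([0,2^{-k}])$ with $\bigcap_kN_k=\{x\}$. We define closed sets $M_t$ for dyadic $t\in[0,1]$, and connected open sets $O_I$ for the intervals $I=[j2^{-k},(j+1)2^{-k}]$ of each level $k$. The sets of any one level will partition $X$, and for $I=[s,s']$ we will have
\[
c(s)\in M_s,\quad c(s')\in M_{s'},\quad c((s,s'))\subseteq O_I,\quad \cl{O_I}\subseteq M_s\cup O_I\cup M_{s'}.
\]
Start with $M_0=\{x\}$, $M_1=X\setminus V$, and $O_{[0,1]}=V\setminus\{x\}$. The last set is connected by Lemma~\ref{LEMrich}(1).

Given $I=[s,s']$ with midpoint $t$, apply Lemma~\ref{LEMsplit} to $O_I$, $M_s$, $M_{s'}$, and $c|I$. Call the two halves $O_{[s,t]}$ and $O_{[t,s']}$. If $s=0$ and $t=2^{-k}$, replace $O_{[0,t]}$ by the component of $O_{[0,t]}\cap N_k$ that contains $c((0,t))$. This component still contains a punctured neighborhood of $x$, by Lemma~\ref{LEMrich}(1). Let $M_t$ be the complement in $O_I$ of the two halves. It contains $c(t)$, and it is closed because it misses a neighborhood of $M_s\cup M_{s'}$. The conditions displayed above hold for the two halves.

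Define $r_i\colon X\to[0,1]$ to be $t$ on $M_t$. For any other point $p$, let $r_i(p)$ be the common point of the intervals $I$ with $p\in O_I$. At each level $k$, the union of $M_t$ with the adjacent sets $O_I$ is open, and $r_i$ varies by at most $2^{1-k}$ on it. So $r_i$ is continuous. Also $r_i(c(t))=t$ for all $t$, and $r_i^{-1}(0)=\{x\}$.

For $t>0$, take the union of the sets $\cl{O_I}$ over the one or two intervals $I$ of level $k$ that contain $t$. These unions are continua that contain $c(t)$ and decrease with $k$. Their intersection $F_i(t)$ is a continuum. If $t$ is not dyadic, then $r_i^{-1}(t)=F_i(t)$. If $t$ is dyadic, then $r_i^{-1}(t)=F_i(t)\cup M_t$ and $\partial M_t\subseteq F_i(t)$. Since every component of $M_t$ meets $\partial M_t$, this fiber is connected too.

Finally, let $r=c_i\circ r_i$ on $V_i$, and let $r=o$ on $M=X\setminus\bigcup_iV_i$. Then $r$ is a retraction onto $S$, and only its fiber over $o$ remains to be checked. That fiber is $M\cup\bigcup_iF_i(1)$. It is connected because $\partial M\subseteq\bigcup_iF_i(1)$ and every $F_i(1)$ contains $o$.
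\end{proof}

\section{Trees of spaces}

We now show how to add one homeomorphism without losing the earlier ones.

\begin{definition}
A \emph{stage} is a triple $(X,\Gamma,Z)$ in which $X$ is a first countable, locally connected continuum, $\Gamma$ is a group acting on $X$ by homeomorphisms, and $Z\subseteq X$ is invariant. A set $T\subseteq X$ is \emph{thin} if $\{\gamma\in\Gamma:\gamma p\in T\}$ is countable for every $p\in X\setminus Z$. A set is \emph{thinly rich} if it is $\mcI$-rich for the ideal $\mcI$ of thin sets.
\end{definition}

The thin sets form an invariant $\sigma$-ideal, which can only grow when $Z$ is enlarged. The set $Z$ will hold the points already dealt with.

\begin{theorem}\label{THMstep}
Let $(X,\Gamma,Z)$ be a stage, $S$ an $n$-star, and $\alpha,\beta\colon S\to X$ embeddings that send the tips into $Z$. Suppose that $\alpha(S^\circ)\cup\beta(S^\circ)$ is thin and misses $Z$, and that $X$ has sharp retractions onto $\alpha(S)$ and $\beta(S)$. Put
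\[
P=\Gamma\bigl(\alpha(S^\circ)\cup\beta(S^\circ)\bigr),\qquad \Gamma'=\Gamma*\langle g\rangle,
\]
where $g$ has infinite order. Then there are a stage $(X',\Gamma',\Gamma'Z)$, in which $X\subseteq X'$ and the action extends that of $\Gamma$ on $X$, and a $\Gamma$-equivariant monotone retraction $\rho\colon X'\to X$, with the following properties.
\begin{enumerate}
\item $g\circ\alpha=\beta$ and $\dim X'=\dim X$.
\item $\rho^{-1}(p)=\{p\}$ for all $p\in X\setminus P$.
\item Let $w\in\Gamma'\setminus\Gamma$. If $p$ and $wp$ both lie in $X$, then both lie in $P$ or both lie in $Z$. Moreover, $X\cap wX$ contains at most $n$ points of $Z$.
\item Thin subsets of $X$ are thin in $X'$.
\item If $E$ is thinly rich in $X$ and $D$ is a dense subset of $\alpha(S^\circ)$, then $\Gamma'(E\cup D)$ is thinly rich in $X'$.
\item $X'\setminus X$ is a union of pairwise disjoint open sets, each of which $\rho$ maps into a $\Gamma$-translate of $\alpha(S)$ or $\beta(S)$.
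\end{enumerate}
\end{theorem}
\begin{proof}
Consider the graph whose vertices are the cosets $w\Gamma$, with one edge from $w\Gamma$ to $wg\Gamma$ for each $w\in\Gamma'$. It is a tree \cite{Serre}. For a vertex $v$, let $X_v$ be the copy of $X$ made of the formal products $wp$ with $w\in v$ and $p\in X$, where $(w\gamma)p=w(\gamma p)$. We identify $X$ with $X_\Gamma$.

Along the edge $e$ given by $w$, identify $w\beta(s)$ with $wg\alpha(s)$ for all $s\in S$, and call the resulting star $S_e$. Translating the two given retractions, we get a sharp retraction onto $S_e$ from each of the two adjacent copies. By thinness, a point of $X_v$ lies in $S_e^\circ$ for only countably many edges $e$ at $v$.

For a finite subtree $F$, let $X_F$ be the space obtained by gluing the copies $X_v$, $v\in F$, in this way. It is a first countable, locally connected continuum of the same dimension as $X$. If $F'$ is $F$ with one more vertex $u$, attached by the edge $e$, then retracting $X_u$ onto $S_e$ gives a monotone retraction $X_{F'}\to X_F$. In general we push each copy toward $F$ along its geodesic. This gives a system of retracts. Let $X'$ be its limit, with projections $\rho_F$ and $\rho_v$, and put $\rho=\rho_\Gamma$. Then $X'$ is a locally connected continuum and $\rho$ is monotone. The group $\Gamma'$ permutes the system, so it acts on $X'$, and $\rho$ is $\Gamma$-equivariant. This proves (1).

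A point common to two copies lies in $S_e$ for every edge $e$ on the geodesic between them. In each copy, tips of stars correspond to points of $Z$ and the other points of stars to points of $P$. Since $P\cap Z=\emptyset$, the point is a tip of all these stars or of none. This proves (3).

We next prove the following assertion.
\begin{itemize}
\item[$(\dagger)$] Let $q\in X_u$, and let $e$ be the first edge on the geodesic from a vertex $v\neq u$ to $u$. If $\rho_v(q)\notin S_e^\circ$, then $q\in X_v$.
\end{itemize}
Indeed, $\rho_v(q)\in S_e$, so $\rho_v(q)$ is a tip. By sharpness, the projection of $q$ to the next copy is the same point. There it corresponds to a point of $Z$, so it can only be a tip of the next star. Continuing along the geodesic, we get $q=\rho_v(q)$. Applying $(\dagger)$ to the points $\rho_F(q)$, where $\rho(q)\notin P$, gives (2).

To see that $X'$ is first countable, fix $p\in X'$. Let $\Sigma$ be the least subtree that contains the vertex $\Gamma$ and, with each vertex $v$, contains every edge $e$ at $v$ such that $\rho_v(p)\in S_e^\circ$. Then $\Sigma$ is countable. Suppose $\rho_F(q)=\rho_F(p)$ for all finite subtrees $F$ of $\Sigma$. Let $F'$ be any finite subtree containing the vertex $\Gamma$. By $(\dagger)$, both $\rho_{F'}(q)$ and $\rho_{F'}(p)$ lie in $X_{F'\cap\Sigma}$, so they are equal. Hence $q=p$. Thus $p$ is a $G_\delta$-point of the compactum $X'$.

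For (4), let $T\subseteq X$ be thin and $p\in X'\setminus\Gamma'Z$. The vertices $v$ with $p\in X_v$ span a subtree in which every vertex has countable degree, so there are countably many of them. If $wp\in T$, then $w^{-1}\Gamma$ is one of these vertices. Each such vertex accounts for countably many $w$, because $T$ is thin in $X$.

For (5), put $E'=\Gamma'(E\cup D)$ and use the ideal of thin subsets of $X'$. All singletons of $E'$ are thin by (4). So $E'\cap X_v$ is rich for this ideal in every $X_v$, by (4) and Lemma~\ref{LEMrich}(2). Also $E'\cap S_e$ is dense in $S_e$ for every edge $e$. Now apply Lemma~\ref{LEMrich}(3) to the spaces $X_F$, and then Lemma~\ref{LEMrich}(4).

For (6), let $e$ be an edge at the vertex $\Gamma$. Let $U_e$ consist of the points $q$ such that, for some finite subtree $F$ containing that vertex, $\rho_F(q)$ lies in no copy on the same side of $e$ as $X$. The sets $U_e$ are open and pairwise disjoint, their union is $X'\setminus X$, and $\rho(U_e)\subseteq S_e$.
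\end{proof}

\section{Homogeneous continua with prescribed retracts}\label{SECrecursion}

We iterate Theorem~\ref{THMstep} $\cc$ times. A \emph{task} in a space is a pair of injective tuples of its points, of the same finite positive length. The main issue is to make sure that no new point appears at the final limit, after all tasks have been assigned.

\begin{proof}[Proof of Theorem~\ref{THMretract}]
We build stages $(X_\xi,\Gamma_\xi,Z_\xi)$ for $\xi\leq\cc$ with the following properties.
\begin{itemize}
\item The $X_\xi$ form a system of retracts with monotone bonding maps. The groups $\Gamma_\xi$ and the sets $Z_\xi$ increase.
\item For $\xi\leq\eta$, the action of $\Gamma_\xi$ on $X_\eta$ extends its action on $X_\xi$, and the retraction $X_\eta\to X_\xi$ is $\Gamma_\xi$-equivariant.
\item A set that is thin at one stage is thin at all later stages.
\end{itemize}
For $\xi<\cc$ we also build a set $\Theta_\xi\subseteq\mathbb R/\mathbb Q$ and pairwise disjoint, $\Gamma_\xi$-invariant, thinly rich sets $E^\xi_\theta\subseteq X_\xi\setminus Z_\xi$ for $\theta\in\Theta_\xi$. The sets $E^\xi_\theta$ increase with $\xi$. We delete finitely many indices from $\Theta_\xi$ at each step and intersect at limits, so $|\Theta_\xi|=\cc$.

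By Arhangel'skii's theorem, each $X_\xi$ has at most $\cc$ points. Using a pairing function on $\cc$, we can therefore assign a task in $X_\xi$ to each step $\xi<\cc$ so that every task in every $X_\eta$, $\eta<\cc$, is eventually assigned.

Let $X_0=K\times[0,1]^3$, let $\Gamma_0$ be trivial, and let $Z_0=\emptyset$. Take the sets $E^0_\theta$ from Example~\ref{EXrich}.

\medskip\noindent\emph{Successor steps.}
Let the task at step $\xi$ be $(x_1,\dots,x_n)$, $(y_1,\dots,y_n)$. Let $Z$ be the union of $Z_\xi$ and the $\Gamma_\xi$-orbits of these points. Delete the finitely many $\theta$ for which $E^\xi_\theta$ meets $Z$. From the rest choose distinct $\theta_0,\dots,\theta_n$, which we call the indices \emph{used} at step $\xi$. Delete them also, and let $\Theta_{\xi+1}$ be what remains.

Pick $o\in E^\xi_{\theta_0}$. By Lemma~\ref{LEMrich}(2), join each of $x_i$ and $y_i$ to $o$ by an arc whose other points form a thin subset of $E^\xi_{\theta_i}$. We obtain embeddings $\alpha$ and $\beta$ of an $n$-star $S$ that send the $i$th tip to $x_i$ and $y_i$, respectively. Their images miss $E^\xi_\theta$ for all $\theta\in\Theta_{\xi+1}$, so Theorem~\ref{THMsharp} provides sharp retractions onto them. Apply Theorem~\ref{THMstep} to $(X_\xi,\Gamma_\xi,Z)$ to get the next stage. Its new generator sends each $x_i$ to $y_i$. Write $P_\xi$ for the set $P$ of that theorem, so that
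\begin{equation}\label{EQused}
P_\xi\subseteq E^\xi_{\theta_0}\cup\dots\cup E^\xi_{\theta_n}.
\end{equation}

For $\theta\in\Theta_{\xi+1}$, choose countable dense sets $D^\xi_\theta\subseteq\alpha(S^\circ)$ such that
\begin{enumerate}
\item[(a)] no $\Gamma_{\xi+1}$-orbit meets $D^\xi_\theta$ for two different $\theta$;
\item[(b)] no $\Gamma_{\xi+1}$-orbit meets both a set $D^\xi_\theta$ and a set $D^\eta_{\theta_i}$ with $\eta<\xi$ and $i\leq n$.
\end{enumerate}
This can be done by a recursion of length $\cc$. At any moment fewer than $\cc$ orbits are forbidden, and each meets $\alpha(S^\circ)$ in a countable set by Theorem~\ref{THMstep}(3),(4). Put
\[
E^{\xi+1}_\theta=\Gamma_{\xi+1}(E^\xi_\theta\cup D^\xi_\theta).
\]
These sets are thinly rich by Theorem~\ref{THMstep}(5). Since $E^\xi_\theta$ misses $P_\xi\cup Z$ and $D^\xi_\theta\subseteq P_\xi$, Theorem~\ref{THMstep}(3) and (a) show that they are pairwise disjoint and miss $Z_{\xi+1}$. For the same reason,
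\begin{equation}\label{EQenter}
X_\xi\cap(E^{\xi+1}_\theta\setminus E^\xi_\theta)\subseteq P_\xi\cap\Gamma_{\xi+1}D^\xi_\theta.
\end{equation}

\medskip\noindent\emph{Limit steps.}
Let $\mu\leq\cc$ be a limit ordinal. Let $X_\mu$ be the inverse limit of the earlier spaces, and let $\Gamma_\mu$, $Z_\mu$, and $E^\mu_\theta$ be the unions of their predecessors. Then $X_\mu$ is a locally connected continuum on which $\Gamma_\mu$ acts. For $p\in X_\mu$, let $p_\xi$ denote its projection to $X_\xi$. Throughout this step, indices of the sets $P_\xi$ are below $\mu$.

\smallskip\noindent\textbf{Claim 1.} \emph{No point belongs to three of the sets $P_\xi$.}

Let $\eta<\zeta$ be consecutive indices for which $p\in P_\eta$ and $p\in P_\zeta$. By \eqref{EQused}, $p\in E^\zeta_\theta$ for some $\theta$ used at step $\zeta$, and $p\notin E^\eta_\theta$. By \eqref{EQenter}, $p$ can only have entered this set at step $\eta$, so $p\in\Gamma_{\eta+1}D^\eta_\theta$. If there were a third index, the same argument would put $p$ in some $\Gamma_{\zeta+1}D^\zeta_{\theta'}$. This contradicts (b).

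\smallskip\noindent\textbf{Claim 2.} \emph{For every $p\in X_\mu$, the set $I(p)=\{\xi<\mu:p_\xi\in P_\xi\}$ is countable.}

By Theorem~\ref{THMstep}(2), $p_{\xi+1}=p_\xi$ unless $\xi\in I(p)$. Suppose $p_{\xi+1}\neq p_\xi$ for infinitely many $\xi$. Let $\lambda$ be the supremum of the first $\omega$ such $\xi$, and suppose $\lambda<\mu$. Then $p_\lambda\notin\bigcup_{\xi<\lambda}X_\xi$, so $p_\lambda$ lies in no $E^\lambda_\theta$. By induction from \eqref{EQused} and \eqref{EQenter}, it lies in no later $E^\eta_\theta$ and in no $P_\eta$. So $p_\eta=p_\lambda$ for all $\eta\geq\lambda$. In every case, then, the thread $(p_\xi)$ takes only countably many values. Now use Claim~1.

\smallskip
By Theorem~\ref{THMstep}(2) and induction, $p$ is the only point of $X_\mu$ with the coordinates $p_0$ and $p_{\xi+1}$ for $\xi\in I(p)$. So $p$ is a $G_\delta$-point, and $X_\mu$ is first countable.

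Next let $T$ be thin in $X_\xi$, where $\xi<\mu$, and let $p\in X_\mu\setminus Z_\mu$. To count the $\gamma\in\Gamma_\mu$ with $\gamma p\in T$, we may assume $p\in T$. The sets $\{\gamma\in\Gamma_\eta:\gamma p\in T\}$, for $\xi\leq\eta<\mu$, are countable. By Theorem~\ref{THMstep}(3), they grow at step $\eta$ only if $p\in P_\eta$. By Claim~1 their union is countable, so $T$ is thin in $X_\mu$. If $\mu<\cc$, Lemma~\ref{LEMrich}(4) now shows that the sets $E^\mu_\theta$ are thinly rich. They are clearly invariant, pairwise disjoint, and disjoint from $Z_\mu$.

\medskip\noindent\emph{Conclusion.}
Let $H=X_\cc$. Since $\operatorname{cf}\cc>\omega$, Claim~2 shows that every thread is eventually constant. That is,
\[
H=\bigcup_{\xi<\cc}X_\xi.
\]
Every task in $H$ was therefore assigned at some step, and is carried out by an element of $\Gamma_\cc$.

Each $X_\xi$ with $\xi<\cc$ is locally path-connected by Lemma~\ref{LEMrich}(2). Applying Lemma~\ref{LEMrich}(4) with $E_\xi=X_\xi$ shows that $H$ is too. The composite $H\to X_0\to K\times\{0\}$ is a monotone retraction. Finally, $\dim H=\dim X_0\leq\dim K+3$ by induction.
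\end{proof}

\begin{corollary}
A compactum is a retract of a first countable, locally path-connected homogeneous compactum if and only if it is first countable and locally path-connected.
\end{corollary}
\begin{proof}
Retracts inherit both properties. Conversely, a nonempty such compactum has finitely many components, say $m$. Apply Theorem~\ref{THMretract} to their product. Each component is a retract of the resulting $H$, so the compactum is a retract of the sum of $m$ copies of $H$.
\end{proof}

\begin{corollary}
Some first countable, locally path-connected homogeneous continuum retracts onto every Peano continuum. Another has cellularity $\cc$ and dimension at most $4$.
\end{corollary}
\begin{proof}
Given pointed Peano continua $(K_t,*_t)$ for $t\in[0,1]$, let
\[
K=\Bigl\{(t,k)\in[0,1]\times\prod_sK_s: k_s=*_s\text{ for all }s\neq t\Bigr\}.
\]
This continuum is the interval with $K_t$ attached at $t$, and it retracts onto each $K_t$. A point $(t,k)$ is determined by the two coordinates $t$ and $k_t$, and it follows that $K$ is first countable and locally path-connected. For the first assertion, let the $K_t$ represent all Peano continua. For the second, let them all be arcs. Then $K$ has dimension $1$ and cellularity $\cc$, while $|H|\leq\cc$.
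\end{proof}

\begin{corollary}
Every first countable compact convex subset of a locally convex space is a retract of a first countable homogeneous continuum. It is consistent with ZFC that every first countable compactum embeds in a first countable homogeneous continuum.
\end{corollary}
\begin{proof}
Such convex sets are locally path-connected. A compactum $F$ embeds in the compact convex set $P(F)$ of its Radon probability measures. Plebanek \cite{Plebanek} proved it consistent that every Radon measure on a first countable compactum is uniformly regular, and a uniformly regular probability measure is a $G_\delta$-point of $P(F)$ \cite{Pol}. So in that model $P(F)$ is first countable whenever $F$ is.
\end{proof}

The next example uses Motorov's argument to show that paths are needed.

\begin{example}\label{EXsharp}
For a point $p$ of a compactum $Y$, let $F_Y(p)$ be the least closed union of path components that contains $p$. If $H$ is a homogeneous compactum, then some $F_H(p)$ is minimal by compactness, and so all are. If $Y$ is a retract of $H$, then $F_Y(p)=F_H(p)\cap Y$. Hence $q\in F_Y(p)$ implies $p\in F_Y(q)$.

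The closed $\sin(1/x)$ curve can be made locally connected by attaching a null sequence of arcs, each joining the limit segment to the graph. Attach copies of the lexicographically ordered square in place of these arcs. The result $Y$ is a first countable, locally connected continuum. No path crosses a lexicographic square, so the path component of the limit segment is closed and misses the graph. If $p$ is on the graph and $q$ is on the segment, then $q\in F_Y(p)$ and $p\notin F_Y(q)$. So $Y$ is not a retract of any homogeneous compactum.
\end{example}

\begin{question}
Is every path-connected first countable compactum a retract of a homogeneous compactum? Is every locally path-connected compactum?
\end{question}

\section{Continua with a prescribed degree of homogeneity}

To tell finite sets apart, we ask whether they lie on a $2$-sphere. Spheres cannot pass from one copy of $X_0$ into another.

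\begin{lemma}\label{LEMsphere}
Let $r$ be a retraction of a compactum $X$ onto $Y$, and let $\Sigma\subseteq X$ be a $2$-sphere. Suppose $r(\Sigma\setminus Y)$ is covered by countably many compacta of dimension at most $1$. Then $\Sigma\subseteq Y$ or $\dim r(\Sigma)\leq1$.
\end{lemma}
\begin{proof}
If $\Sigma\cap Y$ is nowhere dense in $\Sigma$, then it has dimension at most $1$, and so does $r(\Sigma)$. Suppose instead that it has an interior point in $\Sigma$, and that $\Omega=\Sigma\setminus Y$ is nonempty. Removing that point, we may regard $\Omega$ as a bounded open subset of the plane. Its boundary $B$ lies in $Y$ and has dimension at most $1$. So the compactum $r(\cl\Omega)=B\cup r(\Omega)$ has dimension at most $1$.

It follows that the radial projection $B\to S^1$ from a point of $\Omega$ extends over $r(\cl\Omega)$. Composing with $r$ extends it over $\cl\Omega$. Together with radial projection outside $\Omega$, this retracts a large disk onto its boundary, which is impossible.
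\end{proof}

\begin{lemma}\label{LEMtranslate}
In the construction of Section~\ref{SECrecursion}, every $2$-sphere $\Sigma\subseteq X_\mu$, where $\mu\leq\cc$, lies in $\gamma X_0$ for some $\gamma\in\Gamma_\mu$.
\end{lemma}
\begin{proof}
We use induction on $\mu$. It suffices to show, for $\mu>0$, that some translate of $\Sigma$ lies in an earlier $X_\xi$.

Let $\mu=\xi+1$, and use the notation from the proof of Theorem~\ref{THMstep}. Since $\Sigma$ is the inverse limit of the sets $\rho_F(\Sigma)$, one of them has dimension at least $2$. It is contained in $\bigcup_{v\in F}\rho_v(\Sigma)$, so $\dim\rho_v(\Sigma)\geq2$ for some $v$. After a translation, $X_v=X_\xi$. Being separable, $\Sigma$ meets only countably many of the open sets in Theorem~\ref{THMstep}(6). Lemma~\ref{LEMsphere} gives $\Sigma\subseteq X_\xi$.

Let $\mu$ be a limit. Choose $\xi<\mu$ such that the projection of $\Sigma$ to $X_\xi$ has dimension at least $2$. For every step $\eta<\mu$, pull back to $X_\mu$ the open subsets of $X_{\eta+1}$ given by Theorem~\ref{THMstep}(6). By Claim~2, each point lies in only countably many of these open sets. So only countably many of them meet the separable space $\Sigma$.

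Given $p\in\Sigma\setminus X_\xi$, let $\eta\geq\xi$ be least with $p_{\eta+1}\neq p_\eta$. Then $p$ lies in one of the open sets from step $\eta$, and $p_\xi=p_\eta$ lies in the star associated with that set. Thus the projection of $\Sigma\setminus X_\xi$ to $X_\xi$ is covered by countably many stars. Lemma~\ref{LEMsphere} again gives $\Sigma\subseteq X_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMdegree}]
Run the construction of Section~\ref{SECrecursion} with $K$ a point, so that $X_0=[0,1]^3$, but assign only tasks of length $n$. The resulting continuum $H$ is $3$-dimensional, first countable, locally path-connected, and strongly $n$-homogeneous.

Arrange that the tuples $(x_1,\dots,x_n)$ and $(y_1,\dots,y_n)$ of step $0$ are disjoint. Let $g$ be the generator of $\Gamma_1$ added at that step, and put
\[
T=\{x_1,\dots,x_n,gy_1\}\subseteq Z_1.
\]
The copies $g^kX_0$ are arranged along a line, and $X_0\cap gX_0=\beta(S)=g\alpha(S)$. Since $y_1\notin\alpha(S)$, the point $gy_1$ lies in no $g^kX_0$ with $k\leq0$. Since $x_1\notin\beta(S)$, the point $x_1$ lies in no $g^kX_0$ with $k\geq1$. So $T$ has $n+1$ points and lies in no $\Gamma_1$-translate of $X_0$.

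This remains true for every $\Gamma_\xi$. Indeed, suppose $\xi\geq1$ and $T\subseteq wX_0$ with $w\in\Gamma_{\xi+1}$. Then $X_\xi\cap wX_\xi$ contains $n+1$ points of $Z_\xi$, so $w\in\Gamma_\xi$ by Theorem~\ref{THMstep}(3). Limit steps add no new group elements.

By Lemma~\ref{LEMtranslate}, no $2$-sphere in $H$ contains $T$. On the other hand, $X_0$ contains a $2$-sphere, and we may choose $n+1$ points on it. No autohomeomorphism of $H$ carries these points onto $T$.
\end{proof}

\begin{question}
For $n\geq2$, is there a metrizable continuum that is $n$-homogeneous but not $(n+1)$-homogeneous?
\end{question}

\end{document}
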